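# Spectrally Stable Discrete Breathers at the Interface between a Diatomic and a Monoatomic Granular Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Breathers at the junction of a diatomic and a monoatomic Hertzian chain were found numerically by Hoogeboom, Theocharis and Kevrekidis, who observed no real instabilities but did observe weak oscillatory ones. We prove existence and full spectral stability, with no Floquet multiplier off the unit circle, in two regimes. When the light beads are light enough, stable breathers exist at all gap frequencies below the linear frequency of the interface bead, apart from arbitrarily narrow windows. This includes motions that open the contacts, and holds uniformly in the chain length. At arbitrary mass ratio, we give a sharp criterion for a linear interface mode and prove that the small breathers bifurcating from it are stable on the infinite chain. The steel–aluminum–brass chain satisfies the criterion.

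## I. Introduction

Precompressed granular chains can be tuned from nearly linear motion to motion in which the beads lose contact [1]. In diatomic chains the linear spectrum has a gap, which supports discrete breathers (DBs) [2,3]. Hoogeboom, Theocharis and Kevrekidis [4] attached a monoatomic brass chain to a steel–aluminum one and numerically continued an interface DB through the common gap. Unlike the bulk DB, it had no extremum of the energy and no associated real instability. Oscillatory instabilities remained, however, and eventually destroyed it.

Rigorous existence results for DBs come from the anti-continuum limit [5], which Livi, Spicci and MacKay adapted to diatomic Fermi–Pasta–Ulam (FPU) chains [6], and from center manifold reduction [7,8]. Recently, Song and Xu controlled the onset of localization in finite diatomic chains with cubic forces [9].

Less is known about stability. Diatomic FPU breathers were studied numerically in [10], and Yoshimura proved stability results for finite lattices near the anti-continuum limit [11]. Arioli and Koch gave computer-assisted stability proofs for some individual breathers of infinite FPU-type chains [12]. The energy criterion anticipated in [4] was derived in [13]. It detects collisions of multipliers at $+1$ and does not exclude other instabilities. We know of no proof of existence or stability for the DBs of [4].

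The granular problem has two particular difficulties. The acoustic continuum passes through the multiplier $+1$, where it couples to the breather because the contact force is not odd. In addition, the force is not smooth when contacts open.

We first show that a positive stiffness at fixed action rules out instabilities near $+1$. We then determine exactly when the linear chain has an interface mode, and prove that the DBs bifurcating from it are stable (Theorem 4). Lastly, for light beads, we prove existence and stability across the gap at large amplitude (Theorem 6). Both theorems exclude oscillatory and period-doubling instabilities as well as real ones.

## II. Theoretical Setup

We use the configuration of [4]. Beads with even $n\le0$ are light, beads with odd $n<0$ have mass $M>1$, and beads with $n\ge1$ have mass $m_B$. Bond $n$ joins beads $n$ and $n+1$. The units make the light mass, the precompression force and the linear stiffness of the diatomic contacts equal to one. The stiffness $K_n$ is thus $1$ for $n<0$, $K_I$ for $n=0$ and $K_B$ for $n>0$. Hertz's law gives

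$$m_n\ddot u_n=f_{n-1}-f_n,\qquad f_n=\big[1+\tfrac23K_n(u_n-u_{n+1})\big]_+^{3/2}.\tag{1}$$

A finite chain contains beads $-1,0,1$, starts with a heavy bead, and is loaded by a unit force at each end.

With $q_n=\sqrt{K_n}(u_n-u_{n+1})$ and $p_n=\sqrt{m_n}\,\dot u_n$, Eq. (1) becomes

$$\dot q=B^*p,\qquad \dot p=-B\Phi(q),\tag{2}$$

where

$$(Bq)_n=\frac{\sqrt{K_n}\,q_n-\sqrt{K_{n-1}}\,q_{n-1}}{\sqrt{m_n}},\qquad \Phi_n(q_n)=\frac{[1+\frac23\sqrt{K_n}\,q_n]_+^{3/2}-1}{\sqrt{K_n}} .$$

The energy is $E=\frac12|p|^2+V(q)$, with $V(q)=\sum_n\int_0^{q_n}\Phi_n$ and $|\cdot|$ the $\ell^2$ norm.

A DB is a periodic solution of (2) in $\ell^2\times\ell^2$. Its frequency is $\omega$ and its action is $I=\frac1{2\pi}\oint|p|^2dt$. It is *spectrally stable* if the spectrum of its monodromy operator on $\ell^2\times\ell^2$ lies on the unit circle.

## III. Results

### A. Analytical methods

Let $\tau=\omega t$. A prime denotes $\partial_\tau$, and $\langle\cdot\rangle$ is the average over a period. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the time-averaged $\ell^2$ inner product and norm.

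Put $a=\sqrt I$. We seek $q=a(r+B^*w)$ and $p=a\omega w'$, where $r\in\ell^2$ is constant and $w\in H^2(\mathbb R/2\pi\mathbb Z;\ell^2)$ is even with zero mean. With $\Phi^a(x)=\Phi(ax)/a$ and $\Phi^0(x)=x$, the equations are

$$\omega^2w''+B\big(\Phi^a-\langle\Phi^a\rangle\big)=0,\qquad \langle\Phi^a\rangle=0,\qquad \omega=\|w'\|^{-2},\tag{3}$$

where $\Phi^a$ is evaluated at $r+B^*w$. At $a=0$ they describe normalized linear modes.

Equations (3) say that the mean energy $I^2/(2\|aw'\|^2)+\langle V(q)\rangle$ is stationary at fixed action, as in Percival's principle [14]. In particular, $dE/dI=\omega$ along any family. Let $\kappa(\tau)=\mathrm{diag}\,\Phi_n'(q_n)$ and $e=w'/\|w'\|$. The Hessian of the mean energy, divided by $I$, is

$$Q[\xi,\rho]=\big(\kappa(\rho+B^*\xi),\rho+B^*\xi\big)-\omega^2\|\xi'\|^2+4\omega^2|(\xi,e')|^2,$$

where $\xi$ and $\rho$ are the variations of $w$ and $r$.

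It is useful to count the mean compression of bond 0 among the fast variables. Let $v$ be the unit vector along the column of $B$ belonging to bond 0, and set

$$X=\{\xi\in L^2:\ \langle\xi\rangle\in\mathbb Cv,\ \xi\perp e\},\qquad Y=\{\rho\in\ell^2:\ \rho_0=0\}.$$

Since $(B^*v)_0\ne0$, every constant strain is uniquely of the form $\rho+cB^*v$ with $\rho\in Y$. We may therefore regard $Q$ as a form on $X\times Y$. Let $\Pi$ be the orthogonal projection onto $X$, let $D=-i\omega\partial_\tau$, and define

$$P(\mu)=B\kappa B^*-(D+\mu)^2,\qquad R(\mu)=\Pi P(\mu)\Pi+4\omega^2(\cdot,e')e'\quad\text{on }X,$$

$$\Gamma\rho=\Pi B\kappa\rho,\qquad \mathcal K(\mu)=\langle\kappa\rangle-\Gamma^*R(\mu)^{-1}\Gamma\quad\text{on }Y.$$

The Schur complement $\mathcal K(0)$ is the static stiffness of the vibrating chain at fixed action. We call a solution of (3) *regular* if $R(0):X\cap H^2\to X$ is invertible and $\mathcal K(0)\ge c>0$.

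**Lemma 1.** *Consider a compact family of regular, exponentially localized solutions of (3). Under a small change of $a$ and of the coefficients of $B$, each continues to a locally unique solution. This solution is regular, exponentially localized, and $C^1$ in $a$ for $a>0$. The allowed size of the change depends only on the bounds for the family, and not otherwise on the chain length.*

*Proof.* The Jacobian of (3) is the operator of $Q$ on even functions. Eliminating the $X$ block shows that it is invertible.

The $\Phi_n'$ are uniformly Hölder continuous, and $H^2\subset C^0$. Hence (3) and its Jacobian are uniformly continuous in $(w,r,a,B)$ near the family, including at $a=0$. The implicit function theorem applies.

Conjugation by $e^{\beta|n|}$ changes the Jacobian only slightly when $\beta$ is small, so the argument also works in an exponentially weighted space. Finally, $\Pi$, $\Gamma$ and $R(0)$ vary continuously in norm, so regularity persists. ∎

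We will twice use an elementary fact.

$(*)$ Let $g$ be analytic in a disc centered on the real axis and real on that axis. If $\mathrm{Re}\,g'$ has no zero in the disc, then $g(\mu)$ is not real for nonreal $\mu$.

Indeed, $\mathrm{Im}\,g(\mu)=\int_0^{\mathrm{Im}\,\mu}\mathrm{Re}\,g'(\mathrm{Re}\,\mu+is)\,ds$.

**Lemma 2.** *(i) If a DB is not spectrally stable, then $P(\mu)h=0$ for some nonzero $h\in H^2$ and some nonreal $\mu$ with $|\mathrm{Re}\,\mu|\le\omega/2$.*

*(ii) For a regular solution, no such $\mu$ satisfies $|\mu|\le\delta$. Here $\delta>0$ depends only on the bounds in Lemma 1.*

*Proof.* (i) Since $\kappa_n-1\to0$ as $|n|\to\infty$, the monodromy is an invertible compact perturbation of the unitary evolution of the linear chain. By the analytic Fredholm theorem, its spectrum off the circle consists of eigenvalues.

An eigenvalue $e^{2\pi i\mu/\omega}$ gives a solution $e^{i\mu t}(\hat q,\hat p)(\omega t)$ of the linearized equations, with $\hat q,\hat p$ periodic. Then $h=[i(D+\mu)]^{-1}\hat p$ satisfies $\hat q=B^*h$ and $P(\mu)h=0$.

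(ii) Write $h=h_s+\alpha e+\xi$, where $\xi\in X$ and $h_s$ is constant in time and orthogonal to $v$. Then $\rho=B^*h_s$ lies in $Y$.

Differentiating (3) gives $P(0)e=0$. Pairing $P(\mu)h=0$ with $e$ therefore gives $\mu\alpha=-2(\xi,De)$. With this value of $\alpha$, the projection of the equation onto $X$ reads

$$R(\mu)\xi=-\Gamma\rho .$$

For small $|\mu|$, $R(\mu)^{-1}$ is analytic, and it is self-adjoint for real $\mu$. Now pair the equation with $h_s$. Since $\kappa$ is even and $e$ is odd, $e$ does not contribute, and

$$(\mathcal K(\mu)\rho,\rho)=\mu^2|h_s|^2.\tag{4}$$

If $\rho=0$, then $h_s$, $\xi$ and $\alpha$ all vanish. Otherwise put $g(z)=z|\rho|/\sqrt{(\mathcal K(z)\rho,\rho)}$. Because $\mathcal K(0)\ge c$, Cauchy's estimates show that $g$ satisfies the hypotheses of $(*)$ in a disc independent of $\rho$. But (4) gives $g(\mu)=\pm|\rho|/|h_s|$, so $\mu$ is real. ∎

### B. Underlying linear spectrum

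In this subsection and the next, the chain is infinite and $K_I<2K_B$. For spheres of equal radius this inequality is automatic. Indeed, a contact stiffness is proportional to $(c_i+c_j)^{-2/3}$, where $c=(1-\nu^2)/E_{\rm Young}$ for each material, so $K_I<2^{2/3}K_B$.

Write $\lambda=\omega^2$. The diatomic bands are $[0,2/M]$ and $[2,\lambda_+]$, with $\lambda_+=2+2/M$. The monoatomic band is $[0,\lambda_B]$, with $\lambda_B=4K_B/m_B$. We assume $\lambda_B<2$, so that the common gap is $(\lambda_-,2)$, where $\lambda_-=\max(2/M,\lambda_B)$.

Following the usual impedance matching (see, e.g., [15]), define

$$\frac1{Z(\lambda)}=\frac1{K_I}-\frac{1-\sqrt{1-\lambda_B/\lambda}}{2K_B},\qquad \Delta(\lambda)=Z(\lambda)-\frac\lambda2+\sqrt{\Big(1-\frac\lambda2\Big)^2+\frac{2-\lambda}{M\lambda-2}},$$

with $\Delta(2/M)=+\infty$. The function $Z$ is positive and decreasing, and $\Delta$ is strictly decreasing on $[\lambda_-,2]$.

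**Proposition 3.** *The operator $BB^*$ has an eigenvalue in the gap if and only if*

$$Z(2)<1\quad\text{and}\quad\Delta(\lambda_-)>0.\tag{5}$$

*The second condition is automatic if $\lambda_B\le1+1/M$. Under (5):*

*(a) The eigenvalue $\lambda_*$ is simple and is the only one. Moreover, $\|B\|^2=\lambda_+<2\lambda_*$.*

*(b) Let $G(\lambda)=B^*(BB^*-\lambda)^{-1}B$. For any $\beta,\delta>0$, the operator $e^{-\beta|n|}G(\lambda)e^{-\beta|n|}$ is uniformly bounded for $\lambda\notin[0,\infty)$ with $|\lambda|\ge\delta$ and $|\lambda-\lambda_*|\ge\delta$.*

*Proof.* The linear equation is

$$K_{n-1}(u_n-u_{n-1})+K_n(u_n-u_{n+1})=\lambda m_nu_n.$$

Call a nonzero solution *admissible* if $u_{n-2}=\zeta_-u_n$ for $n\le0$ and $u_{n+1}=\zeta_+u_n$ for $n\ge1$, with $|\zeta_\pm|\le1$. The factors obey

$$\zeta_-+\zeta_-^{-1}=(2-\lambda)(2-M\lambda)-2,\qquad \zeta_++\zeta_+^{-1}=2-m_B\lambda/K_B.$$

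The essential spectrum is the union of the bands. It contains no eigenvalue, since no solution decays on a side where $|\zeta|=1$.

Let $u$ be admissible, with $\lambda\in[\lambda_-,2]\cup[\lambda_+,\infty)$. The equation at bead 1 gives $K_I(u_0-u_1)=Z(\lambda)u_0$ and $u_0\ne0$. At $\lambda=2/M$ the equation at bead $-2$ would force $u_0=0$, so this value is excluded. Otherwise the equation at bead $-1$ gives

$$u_0-u_{-1}=Z_-u_0,\qquad Z_-=1+\frac{1+\zeta_-}{M\lambda-2}.$$

The equation at bead 0 is then $Z_-+Z=\lambda$. On the closed gap, inserting $\zeta_-$ turns this into $\Delta(\lambda)=0$. Since $\Delta(2)=Z(2)-1$, this proves the criterion (5).

For $\lambda\ge\lambda_+$ we have $Z_-\le1+1/M$, and (5) gives $Z<1$. So there is no admissible solution there. If $1+1/M\ge\lambda_-$, substitution gives $\Delta(1+1/M)=Z(1+1/M)>0$. This proves the remark following (5), and shows that $\lambda_*>1+1/M=\lambda_+/2$ in every case. Part (a) follows.

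For (b), large $|\lambda|$ is trivial, and by conjugation we may take $\mathrm{Im}\,\lambda\ge0$. Let $u^\pm$ be the solutions decaying at $\pm\infty$, normalized by $|u_0|^2+|u_1|^2=1$, and let $W$ be their Wronskian. For $n\le n'$, the resolvent of $BB^*$ has kernel $\sqrt{m_nm_{n'}}\,u_n^-u_{n'}^+/W$.

On bounded sets of $\lambda$, the unimodular transfer matrices over $j$ cells have norm at most $C(1+j)|\zeta_\pm|^{-j}$. Hence

$$|u_n^-u_{n'}^+|\le C(1+|n|)(1+|n'|),$$

and it suffices to bound $|W|$ from below.

Suppose that $W\to0$ along a sequence. A subsequence of $u^\pm$ converges to multiples of one admissible solution $u$, at some $\lambda\ne0,\lambda_*$. This $\lambda$ must be positive, since otherwise $u$ would be an eigenvector outside $[0,\infty)$.

Consider the flux $J_n=K_n\,\mathrm{Im}(\bar u_nu_{n+1})$. It satisfies $J_{n-1}-J_n=m_n|u_n|^2\,\mathrm{Im}\,\lambda$. Thus $J_0\ge0$ for $u^+$ and $J_0\le0$ for $u^-$, so the limit $u$ has zero flux.

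Consequently $u$ is a multiple of a real solution, and $\zeta_\pm$ are real. Then $\lambda$ is interior to no band, so it lies in $[\lambda_-,2]\cup[\lambda_+,\infty)$. We showed above that this forces $\lambda=\lambda_*$, a contradiction. ∎

For the material constants of [4], direct substitution gives

$$M=2.973,\qquad m_B=3.148,\qquad K_I^{-1}=1.227,\qquad K_B^{-1}=1.169.$$

Hence $\lambda_B=1.087<1+1/M$ and $Z(2)^{-1}=1.037>1$, so (5) holds. One finds $1.995<\lambda_*<1.996$. The steel–aluminum–brass junction therefore has a true bound state, about 20 Hz below the optical edge at 20.6 kHz.

### C. Existence and stability of interface discrete breathers

**Theorem 4.** *Assume (5), and let $\omega_*=\sqrt{\lambda_*}$. There is $I_0>0$ and a family of exponentially localized DBs with actions $0<I<I_0$ that bifurcates from the interface mode. All of them are spectrally stable, and $dE/d\omega<0$ along the family.*

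*Proof.* *Existence.* Let $\psi$ be the real unit eigenvector for $\lambda_*$. At $a=0$, Eq. (3) has the solution $w=\sqrt{2/\omega_*}\,\psi\cos\tau$, $r=0$, with $\kappa=1$. We check $R(0)$ one harmonic at a time.

- On the constant $v$, it is multiplication by $|B^*v|^2>0$.
- On harmonics $k\ge2$, it is $BB^*-k^2\lambda_*$, which is invertible by Proposition 3(a).
- On the first harmonic, it is $BB^*-\lambda_*$ on $\psi^\perp$ and $4\lambda_*$ on $\psi\cos\tau$. The direction $\psi\sin\tau$ is excluded from $X$.

Moreover, $(\mathcal K(0)\rho,\rho)=\min_c|\rho+cB^*v|^2$. This is coercive on $Y$, because $\rho_0=0$ and $(B^*v)_0\ne0$. The solution is thus regular.

Lemma 1 gives the family, with $|\kappa_n-1|\le Cae^{-2\beta|n|}$ for some $\beta>0$. The family is analytic in $a$, since $\Phi$ is analytic near zero.

*Stability.* By Lemma 2, we need only consider nonreal $\mu$ with $|\mu|\ge\delta$ and $|\mathrm{Re}\,\mu|\le\omega/2$, where $\delta$ is independent of $a$. We use a smallness argument of Kato's type [16].

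The numbers $z_k=\mu+k\omega$ satisfy $|z_k|\ge\delta$ for every integer $k$. Since $z_k\pm\omega=z_{k\pm1}$, they also satisfy $|z_k\pm\omega_*|\ge\delta/2$ when $a$ is small.

If $P(\mu)h=0$, the Fourier coefficients of $x=B^*h$ obey

$$x_k=-G(z_k^2)\,\big((\kappa-1)x\big)_k.$$

Proposition 3(b) and Parseval's identity give

$$\|e^{-\beta|n|}x\|\le Ca\,\|e^{-\beta|n|}x\|.$$

For small $a$ this forces $x=0$. Then $z_k^2h_k=0$ for all $k$, so $h=0$.

*Slope.* Let $S=B^*B$, $\chi=B^*\psi/\omega_*$ and $\eta_n=\sqrt{K_n}\chi_n^2$. We expand

$$\Phi_n=q_n+\tfrac16\sqrt{K_n}\,q_n^2-\tfrac1{54}K_nq_n^3+\dots,\qquad q=A\chi\cos\tau+A^2\big(q^{(0)}+q^{(2)}\cos2\tau\big)+\dots,$$

where $A^2=2\omega_*I$ to leading order. At order $A^2$, the equations $\omega^2q''=-S\Phi(q)$ and $\langle\Phi\rangle=0$ give

$$q^{(0)}=-\eta/12,\qquad q^{(2)}=S(4\lambda_*-S)^{-1}\eta/12 .$$

Solvability at order $A^3$ gives

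$$\omega^2=\lambda_*+\lambda_*A^2\Big[\tfrac13(\eta,q^{(0)})+\tfrac16(\eta,q^{(2)})-\tfrac1{72}|\eta|^2\Big]+O(A^3).$$

Hence $\omega=\omega_*-\gamma a^2+O(a^3)$, where

$$\gamma=\frac{\lambda_*}{72}\Big(\eta,\big[3-S(4\lambda_*-S)^{-1}\big]\eta\Big)\ge\frac{\lambda_*}{36}|\eta|^2>0.$$

The inequality uses $0\le S<2\lambda_*$. Since $dE/dI=\omega$, it follows that $dE/d\omega<0$. ∎

Apart from the borderline cases in which $\Delta$ vanishes at a gap edge, the criterion is sharp. When it fails, small DBs near the optical edge cannot remain at the interface.

**Proposition 5.** *Suppose $\Delta$ has no zero on $[\lambda_-,2]$, and let $\lambda_1>\max(\lambda_-,\|B\|^2/4)$. Consider DBs with $\omega^2\in[\lambda_1,2]$ whose amplitudes $A=\sup_{n,t}|q_n|$ tend to zero. Then $\sup_t|q_n|/A\to0$ for each fixed $n$.*

*Proof.* The mean force in a DB is the same on all bonds, so it equals 1. Along subsequences, $q/A$ therefore converges at each site to a bounded, zero-mean solution of $\lambda q''=-Sq$, with $\lambda\in[\lambda_1,2]$.

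Its harmonics $k\ge2$ vanish. Indeed, $S-k^2\lambda$ is invertible on $\ell^2$, and hence also with a weak weight $e^{-\beta|n|}$.

A nonzero first harmonic would give a bounded solution of the linear equation. Such a solution is admissible, because on each side the second solution grows exponentially, or linearly on the left when $\lambda=2$. This would require $\Delta(\lambda)=0$. Every limit is therefore zero. ∎

### D. Continuation through the gap for light beads

We now remove the restriction on the amplitude. Fix any $K_I,K_B,b>0$, and put $M=\varepsilon^{-2}$ and $m_B=b\varepsilon^{-2}$. The common gap is then $O(\varepsilon)<\omega<\sqrt2$. The chain may be finite or infinite.

**Theorem 6.** *There is a continuous function $\Omega:[0,\infty)\to(0,\infty)$, with $\Omega(0)=\sqrt{1+K_I}$ and $\Omega(\infty)=0$, for which the following hold.*

*(a) Let $\mathcal I\subset[0,\infty)$ be a compact interval on which $2\sqrt2/\Omega$ is never an integer. There is $\varepsilon_0>0$, independent of the chain length, such that for $0<\varepsilon<\varepsilon_0$ the chain has a $C^1$ family of DBs parametrized by $I\in\mathcal I\setminus\{0\}$. They are exponentially localized at the interface bead and spectrally stable. They satisfy $dE/dI=\omega>0$, and $\omega\to\Omega(I)$ uniformly as $\varepsilon\to0$.*

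*(b) Let $\mathcal F$ be a compact subset of $\big(0,\min\{\sqrt2,\sqrt{1+K_I}\}\big)$ containing none of the points $2\sqrt2/k$, $k\in\mathbb N$. For all small $\varepsilon$, independently of the chain length, every $\omega\in\mathcal F$ is the frequency of a spectrally stable interface DB.*

The starting point is the limit used in [6]. The operator $B$ is affine in $\varepsilon$. At $\varepsilon=0$ it vanishes on the rows of all beads except the light ones, which then move independently between fixed neighbors. We leave all of them at rest except bead 0.

Let $y$ be the overlap at bond 0, and let $\sigma$ be the sum of the overlaps at bonds $-1$ and $0$. Then $\ddot y=-U_y$, where

$$U(y,\sigma)=\tfrac25\Big[\big(\tfrac23K_I\big)^{3/2}[y]_+^{5/2}+\big(\tfrac23\big)^{3/2}[\sigma-y]_+^{5/2}\Big].$$

The potential is convex and coercive in $y$. So for each $I>0$ and $\sigma\in\mathbb R$ there is exactly one orbit of action $I$. We take it even in $\tau$, with its maximum at $\tau=0$.

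Let $k_R(\tau),k_L(\tau)\ge0$ be the instantaneous stiffnesses of the two contacts. Neither vanishes identically. The orbit is a critical point in $y$ of $I^2/(2\langle y'^2\rangle)+\langle U\rangle$. The Hessian of this functional in $(y,\sigma)$ is

$$Q_c[\xi,s]=\langle k_R\xi^2+k_L(s-\xi)^2\rangle-\omega^2\langle\xi'^2\rangle+4\omega^2\frac{\langle\xi y''\rangle^2}{\langle y'^2\rangle}.$$

The next lemma is what makes large amplitudes accessible. It is an infinitesimal form of the Brunn–Minkowski inequality for the convex sets $\{\dot y^2/2+U\le\text{const}\}$.

**Lemma 7.** *For every orbit, the operator $R_c$ of $Q_c[\cdot,0]$ is invertible on $\{y'\}^\perp$, and the Schur complement $\mathcal K_c$ of $Q_c$ in the variable $s$ is positive. The same holds for the linear mode, with $y$ replaced by $\cos\tau$.*

*Proof.* The operator $R_c$ is Fredholm of index zero and preserves parity. The function $y'$ solves Hill's equation

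$$\omega^2\xi''+(k_R+k_L)\xi=0,$$

and every odd solution is a multiple of it. So the odd part of $R_c$ is invertible.

Any even $\xi\in C^2$ splits uniquely as $\xi_++\xi_-$, where $\xi_+=c_1+c_2y$ and $\xi_-(0)=\xi_-(\pi)=0$. For the first part,

$$Q_c[\xi_+,s]=\langle k_R\xi_+^2+k_L(s-\xi_+)^2\rangle+3\omega^2c_2^2\langle y'^2\rangle .\tag{6}$$

This is positive definite in $(c_1,c_2,s)$.

For the second part, write $\xi_-=\theta y'$ on $[0,\pi]$. The zeros of $y'$ at $0$ and $\pi$ are simple, while those of $\xi_-$ are at least double. Hence $\theta\in C^1$ and $\theta(0)=\theta(\pi)=0$. Using Hill's equation and integrating by parts over $[0,\pi]$, we obtain

$$Q_c[\xi_-,0]=-\omega^2\Big(\langle y'^2\theta'^2\rangle-\frac{\langle y'^2\theta'\rangle^2}{\langle y'^2\rangle}\Big).\tag{7}$$

By the Cauchy–Schwarz inequality, this is negative unless $\theta'$ is constant, that is, unless $\xi_-=0$.

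If $R_c\xi=0$, pairing with $\xi_+$ and with $\xi_-$ gives $Q_c[\xi_+,0]=Q_c[\xi_-,0]$. By (6) and (7), $\xi=0$. Thus $R_c$ is invertible.

Finally, let $\xi$ be the stationary point of $Q_c[\cdot,1]$, so that $\mathcal K_c=Q_c[\xi,1]$. Stationarity gives

$$\mathcal K_c=Q_c[\xi_+,1]-Q_c[\xi_-,0]>0.\qquad∎$$

*Proof of Theorem 6.*

*Step 1: the mean force.* Both contacts carry the same mean force $F=\langle U_\sigma\rangle$, and (3) requires $F=1$. By Lemma 7 and the implicit function theorem, $F(I,\sigma)$ is $C^1$ and $\partial_\sigma F=\mathcal K_c>0$.

For $\sigma>0$, one of the two overlaps is always at least $\sigma/2$, so $F\ge c\,\sigma^{3/2}$. For $\sigma<0$, the bead crosses a free interval of length $|\sigma|$ at some speed $v_0$. Then $2\pi I\ge2|\sigma|v_0$, and the period satisfies $T\ge2|\sigma|/v_0$. Hence

$$F=\frac{2v_0}{T}\le\frac{\pi^2I^2}{|\sigma|^3}.$$

There is therefore a unique $\sigma(I)$ with $F=1$, and it is $C^1$. Let $\Omega(I)$ be the frequency of this orbit.

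Each contact delivers an impulse $T$ per period. So $|\dot y|\le T$ and $2\pi I\le T^3$, which shows that $\Omega\to0$ as $I\to\infty$.

To reach $I=0$, apply Lemma 1 to the chain consisting of beads $-1,0,1$, at $a=\varepsilon=0$. It is regular by Lemma 7. By uniqueness, the resulting small solutions are the orbits just constructed. They thus form a continuous family of solutions of (3) for $a\ge0$, with $\Omega(0)=\sqrt{1+K_I}$.

*Step 2: existence.* At $\varepsilon=0$, the vector $v$ is supported on bead 0. The form $Q$ is the direct sum of the following pieces:

- $Q_c[\xi_0,\rho_{-1}]$, for the excited bead;
- $|\rho_n|^2$, for each bond $n\ne-1,0$;
- $\langle2|\xi_n|^2-\Omega^2|\xi_n'|^2\rangle$, for each other light bead;
- $-\Omega^2\langle|\xi_n'|^2\rangle$, for each remaining bead.

In the last two cases $\xi_n$ has zero mean. On $\mathcal I$ we have $k\Omega\ne\sqrt2$ for all integers $k$. By Lemma 7 the solutions are therefore regular, with bounds independent of the chain length. Lemma 1 continues them to small $\varepsilon$.

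*Step 3: stability.* Suppose stability fails along a sequence $\varepsilon_j\to0$, with arbitrary chain lengths and with actions $I_j\to I\in\mathcal I$. Lemma 2 gives nonreal $\mu_j$ and nonzero $h_j$ with $P_j(\mu_j)h_j=0$ and $|\mu_j|\ge\delta$.

The equation also implies $(\mathrm{Im}\,\mu_j)^2\le\sup_\tau\|B\kappa B^*\|$. We may thus assume $\mu_j\to\mu_0\ne0$, with $|\mathrm{Re}\,\mu_0|\le\Omega/2$, where $\Omega=\Omega(I)$.

Let $P^0$ be the operator on the same chain at $\varepsilon=0$ and action $I$. Then $P_j-P^0\to0$ in norm from $H^2$ to $L^2$, locally uniformly in $\mu$. The operator $P^0$ acts on each bead separately.

- On beads that are not light, it multiplies harmonic $k$ by $-(k\Omega+\mu)^2$. This is invertible near $\mu_0$.
- On bead 0, it is the Floquet operator of Hill's equation. That equation has a periodic solution and a unimodular monodromy matrix, so both its multipliers equal 1. This block is also invertible near $\mu_0$.
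- On the other light beads, it multiplies harmonic $k$ by $2-(k\Omega+\mu)^2$. Since $2\sqrt2\notin\Omega\mathbb Z$, this factor vanishes at $\mu_0$ for at most one $k$.

If no factor vanishes, $P_j(\mu_j)$ is invertible for large $j$, a contradiction.

Otherwise $\mu_0$ is real, and we use the definiteness of the Krein signature (cf. [17]). Let $\Sigma_j(\mu)$ be the Schur complement of $P_j(\mu)$ onto the resonant harmonic $k$ of those light beads. On a fixed disc about $\mu_0$, it is analytic, self-adjoint for real $\mu$, and converges uniformly in norm to the scalar $2-(k\Omega+\mu)^2$.

By Cauchy's estimate, on a smaller disc $\Sigma_j'$ is close to $-2(k\Omega+\mu_0)=\mp2\sqrt2$. The resonant component $x$ of $h_j$ is nonzero and satisfies $\Sigma_j(\mu_j)x=0$. This contradicts $(*)$ for $g(\mu)=(\Sigma_j(\mu)x,x)$, and proves (a).

*Step 4: prescribed frequency.* Given $\omega_1\in\mathcal F$, choose $d>0$ so that $[\omega_1-d,\omega_1+d]$ also satisfies the hypothesis on $\mathcal F$. Let $I_2$ be the first action at which $\Omega=\omega_1-d$. Let $I_1<I_2$ be the last earlier action at which $\Omega=\omega_1+d$.

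Part (a) applies to $[I_1,I_2]$. For small $\varepsilon$, the frequencies of this family cover $[\omega_1-d/2,\omega_1+d/2]$ by continuity. Finitely many such intervals cover $\mathcal F$. ∎

These DBs include strongly nonlinear ones. If neither contact opens, then $0\le y\le\sigma$, and $F=1$ bounds $\sigma$ and hence $I$. For every larger action, the interface bead loses contact during each period, and this persists for small $\varepsilon$.

## IV. Conclusions and Future Challenges

We have proved that interface DBs exist and are free of every spectral instability in two regimes.

For light beads, this holds below the linear frequency of the interface bead, outside windows that shrink to zero with the mass ratio. These windows lie at the ends of the frequency range and at the resonances $2\sqrt2/k$. The oscillatory instabilities seen in [4] are then absent at every chain length.

At arbitrary mass ratio, the explicit condition (5) determines whether a linear interface mode exists, and the DBs bifurcating from it are stable on the infinite chain. This covers the materials of [4]. It is consistent with reading the weak oscillatory instabilities near the linear limit as a finite-size effect [4,18].

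The results have three limits. The constants $I_0$ and $\varepsilon_0$ are not explicit, so for steel, aluminum and brass the lower part of the gap is still supported only numerically. At large amplitude we have shown that the energy has no critical point along the branch, but not that the frequency is monotone. Finally, the stability proved here is spectral.

Natural next questions are the behavior inside the resonance windows, the stability of the multi-breathers of [4], and nonlinear stability in the presence of acoustic radiation.
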